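\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\G}{\Gamma}

\begin{document}

\title{Strong singularity for masas of flat tori via normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10, 22D25}

\begin{abstract}
We give a short proof of the theorem of Robertson, Sinclair and Smith that a
flat torus of maximal dimension in a compact locally symmetric space determines
a strongly singular masa. We obtain it in Robertson's later form, which has no
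restriction on the diameter of the torus. The geometry at infinity used in
earlier proofs is replaced by the observation that the translations of a flat
through the base point are normal matrices. The companion theorem for euclidean
buildings is also proved.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $tr$,
and put $\|x\|_2=tr(x^*x)^{1/2}$. Dixmier \cite{Di} called a maximal abelian
self-adjoint subalgebra (masa) \emph{singular} when it contains every unitary
that normalizes it. A quantitative form of this property is due to Sinclair and
Smith \cite{SS}. Write $\E_\cA$ for the trace preserving conditional expectation
onto a von Neumann subalgebra $\cA$, and $\|\phi\|_{\infty,2}$ for the supremum
of $\|\phi(x)\|_2$ over the unit ball of $\cM$. Then $\cA$ is \emph{strongly
singular} if
\begin{equation}\label{ss}
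\|\E_\cA-\E_{u\cA u^*}\|_{\infty,2}\ \ge\ \|u-\E_\cA(u)\|_2
\end{equation}
for every unitary $u\in\cM$. The left side vanishes when $u$ commutes with
$\cA$, so a strongly singular abelian subalgebra is automatically a masa.

The principal theorem of Robertson, Sinclair and Smith \cite[Theorem 4.9]{RSS}
concerns a compact locally symmetric space $M$ of nonpositive curvature and rank
$r$, and a totally geodesic flat torus $T^r\subset M$. It says that
$\VN(\pi_1T^r)$ is a strongly singular masa in $\VN(\pi_1M)$, provided that the
diameter of $T^r$ is less than the length of every closed geodesic of $M$. The
proof covers a flat by neighbourhoods of finitely many translates and then
passes to the Furstenberg boundary, using Mostow's results on asymptotic Weyl
chambers \cite[Lemmas 4.2, 7.3, 15.1]{Mo}. Robertson \cite[Theorem 3.5]{Ro}
removed the diameter hypothesis by means of the Tits boundary and the theorem of
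Adams and Ballmann on amenable groups of isometries \cite{AB}. Our purpose is to
prove this stronger form using only the matrix model of a symmetric space and
the spectral theorem for matrices.

The closest earlier work is \cite{Ro}, from which we take the idea of using the
powers of one regular element of $\pi_1T^r$. The property of that element which
we need, condition (R) below, is \cite[Lemma 4.2]{Ro}. Shorter proofs than the
two just described can be assembled from that paper. One may combine its
singularity theorem \cite[Theorem 3.1]{Ro} with the theorem of Sinclair, Smith,
White and Wiggins \cite{SSWW} that singular masas are strongly singular, which
rests on Popa's intertwining technique. One may also combine (R) with the
quasi-normalizer criteria of \cite{FGS,Jo}, or with the approximation argument
of \cite[Theorems 4.2, 4.7]{SS}. All of these routes draw their geometry from
Mostow's analysis of regular geodesics that stay near a flat
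\cite[Lemmas 3.7, 7.3]{Mo}. Our main contribution is to replace that analysis by
a few lines of linear algebra.

The second section derives strong singularity from (R), by summing the squares
of the coefficients of a unitary over disjoint cosets. The third section
verifies (R) for flat tori, and this completes the proof of the main result,
Theorem~\ref{main}. The last section, which is not needed for that theorem,
verifies (R) in euclidean buildings and so recovers the other geometric theorems
of \cite{RSS}.

\section{Subalgebras from subgroups}

Let $\G_0$ be a subgroup of a discrete group $\G$, and let $\cA=\VN(\G_0)$. We
view $\VN(\G)$ as a subspace of $\ell^2(\G)$, where the group elements form an
orthonormal basis. Then $\E_\cA$ extends to the orthogonal projection onto
$\ell^2(\G_0)$. We consider the following condition on an element
$\gamma\in\G_0$.

\begin{itemize}
\item[{\bf (R)}] If $x\in\G$ and $x^{-1}\gamma^nx\in\G_0$ for some $n\ge1$, then
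$x\in\G_0$.
\end{itemize}

The use of cosets in the next proof is modelled on \cite[Lemma 2.7]{RS} and
\cite[Lemma 3.1]{SS}, and the final estimate \eqref{pyth} is the one used in
\cite{SS,RSS}.

\begin{lemma}\label{crit}
If some $\gamma\in\G_0$ satisfies {\rm (R)}, then $\cA$ is strongly singular in
$\VN(\G)$.
\end{lemma}

\begin{proof}
Given a unitary $u\in\VN(\G)$, define contractions $S_n$ on $\ell^2(\G)$ by
$S_n\xi=\E_\cA(u^*\gamma^n\xi)$. If $x\in\G\setminus\G_0$, then $\|S_nx\|_2$ is
the norm of the restriction of $u^*\in\ell^2(\G)$ to the coset
$\G_0x^{-1}\gamma^{-n}$. By (R) these cosets are pairwise disjoint, so
$\sum_n\|S_nx\|_2^2\le1$ and $S_nx\to0$. Therefore $S_n\xi\to0$ for every $\xi$
in the closed span of $\G\setminus\G_0$. Taking $\xi=u-\E_\cA(u)$ gives
\begin{equation}\label{lim}
\limsup_n\|\E_\cA(u^*\gamma^nu)\|_2=\limsup_n\|S_n\E_\cA(u)\|_2
\le\|\E_\cA(u)\|_2 .
\end{equation}
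Now $\E_\cA(\gamma^n)=\gamma^n$ and
$\E_{u\cA u^*}(\gamma^n)=u\E_\cA(u^*\gamma^nu)u^*$, so by Pythagoras
\begin{equation}\label{pyth}
\|\E_\cA-\E_{u\cA u^*}\|_{\infty,2}^2
\ge\|\gamma^n-\E_{u\cA u^*}(\gamma^n)\|_2^2
=1-\|\E_\cA(u^*\gamma^nu)\|_2^2 .
\end{equation}
Letting $n\to\infty$, the left side is at least
$1-\|\E_\cA(u)\|_2^2=\|u-\E_\cA(u)\|_2^2$.
\end{proof}

\begin{remark}
The powers of $\gamma$ may be replaced in this proof by any net $(\gamma_i)$ in
$\G_0$ such that, for each $x\notin\G_0$, the coset $\gamma_ix\G_0$ eventually
leaves every finite subset of $\G/\G_0$. For $\G=H\rtimes K$ and $\G_0=K$, such
a net is supplied by condition (ii) of \cite[Theorem 2.2]{RSS}.
\end{remark}

\section{Flats in symmetric spaces}

Let $X$ be a symmetric space of noncompact type, with isometry group $G$ and a
base point $o$. A \emph{flat} is an isometrically embedded euclidean space in
$X$, and the \emph{rank} $r$ is the largest dimension of a flat. We use the usual
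model of $X$ by positive definite matrices. The adjoint representation, in a
basis orthonormal for the inner product given by the Killing form and the Cartan
involution at $o$, makes $G$ a group of real matrices. There is then a vector
space $\fp$ of symmetric matrices with the following properties.

\begin{itemize}
\item[{\bf (S1)}] The map $xo\mapsto xx^t$, $x\in G$, identifies $X$ with
$\exp\fp$. Thus $o$ becomes the identity matrix $I$, and $G$ acts by
$x\cdot P=xPx^t$.
\item[{\bf (S2)}] The $r$-flats through $I$ are the sets $\exp\fa$, where $\fa$
is a maximal commuting subspace of $\fp$. The map $Z\mapsto e^Z$ is an affine
isomorphism of $\fa$ onto the flat.
\end{itemize}

These are the Cartan decomposition and the description of flats by abelian
subspaces; see \cite[\S\S V.6, VI.1]{He} or \cite[Chapter II.10]{BH}. No other
structure theory is needed.

\begin{lemma}\label{matrix}
Let $\G_0$ be a subgroup of $G$ which acts cocompactly by translations on an
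$r$-flat $F_0$ through $o$. There is $\gamma\in\G_0$ with the following
property: if $x\in G$ and $x^{-1}\gamma^nx\in\G_0$ for some $n\ge1$, then
$xo\in F_0$.
\end{lemma}

\begin{proof}
Write $F_0=\exp\fa$. After an orthogonal change of basis, $\fa$ consists of
diagonal matrices. Each $g\in\G_0$ acts on $F_0$ by $e^Z\mapsto e^{Z+H_g}$ for
some $H_g\in\fa$. Applying $g$ and $g^{-1}$ to $I$ gives $gg^t=e^{H_g}$ and
$(g^tg)^{-1}=e^{-H_g}$. Hence $g$ is a normal matrix:
\begin{equation}\label{normal}
gg^t=g^tg=e^{H_g},\qquad g\in\G_0 .
\end{equation}

The vectors $H_g$ include a lattice in $\fa$, and a lattice is not covered by
finitely many proper subspaces. Choose $\gamma$ so that $H=H_\gamma$ lies in no
proper subspace of the form $\{Z\in\fa:Z_{ii}=Z_{jj}\}$. Since
$(ZY-YZ)_{ij}=(Z_{ii}-Z_{jj})Y_{ij}$, a matrix $Y$ which commutes with $H$
commutes with every $Z\in\fa$. By maximality of $\fa$,
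\begin{equation}\label{reg}
Y\in\fp,\ \ HY=YH\quad\Longrightarrow\quad Y\in\fa .
\end{equation}

Now let $g=\gamma^n$, and suppose that $gx=xh$ with $h\in\G_0$. Choose a
polynomial $f$ such that $f(\lambda)=\log|\lambda|^2$ at every complex
eigenvalue of $g$ and of $h$. By \eqref{normal} and the spectral theorem,
$f(g)=H_g=nH$ and $f(h)=H_h$. As $f(g)x=xf(h)$, we obtain
\begin{equation}\label{fp}
nH\,xx^t=xH_hx^t .
\end{equation}
The right side is symmetric, so transposing shows that $H$ commutes with $xx^t$.
It therefore commutes with $Y=\log(xx^t)$, which lies in $\fp$ by (S1). By
\eqref{reg}, $Y\in\fa$, and so $xo=e^Y\in F_0$.
\end{proof}

The interpolation step is the familiar proof of the Fuglede--Putnam theorem
\cite{Pu} for matrices. In Lie-theoretic terms, it says that conjugation
respects the hyperbolic part of the Jordan decomposition.

As in \cite{RSS}, let $\G$ be a torsion free cocompact lattice in the identity
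component of $G$. It acts freely on $X$, and $M=\G\backslash X$ is a compact
locally symmetric space with fundamental group $\G$. The algebra $\VN(\G)$ is a
$\mathrm{II}_1$ factor \cite[Lemma 3.3.1]{GHJ}, although the proof makes no use
of this.

\begin{theorem}\label{main}
Let $T^r$ be an embedded totally geodesic flat torus in $M$, of dimension equal
to the rank $r$, and let $\G_0\cong\mathbb Z^r$ be the image of $\pi_1T^r$ in
$\G=\pi_1M$. Then $\VN(\G_0)$ is a strongly singular masa in $\VN(\G)$.
\end{theorem}

\begin{proof}
The inclusion of $T^r$ lifts to an isometric embedding of its universal cover
$\R^r$ in $X$. The image is an $r$-flat $F_0$ on which $\G_0$ acts by
translations, with quotient $T^r$. Take $o\in F_0$, and let $\gamma$ be given by
Lemma~\ref{matrix}. If $x\in\G$ and $x^{-1}\gamma^nx\in\G_0$ for some $n\ge1$,
then $o$ and $xo$ are points of $F_0$ with the same image in $M$. Since
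$\G_0\backslash F_0\to M$ is injective, $xo=go$ for some $g\in\G_0$, and $x=g$
because $\G$ acts freely. Thus (R) holds. By Lemma~\ref{crit} the abelian
algebra $\VN(\G_0)$ is strongly singular, and hence is a masa.
\end{proof}

\begin{remark}
(a) The diameter hypothesis of \cite{RSS} would itself force an immersed torus
to be embedded. Indeed, if $p$ and $xp$ both lie in $F_0$, then for some
$g\in\G_0$ the element $g^{-1}x$ moves $p$ by at most the diameter of $T^r$. A
nontrivial element of $\G$ moves every point by at least the length of a
shortest closed geodesic, so $x=g$.

(b) Compactness of $M$ was not used, and a euclidean factor may also be allowed,
although $\VN(\G)$ then need not be a factor. If the universal cover is
$\R^k\times X$, then its isometries respect the product and its maximal flats
have the form $\R^k\times F_0$. It suffices to apply Lemma~\ref{matrix} to the
images of $\G_0$ and $x$ in $G$.
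\end{remark}

\begin{remark}
The proof works for every $\gamma$ satisfying \eqref{reg}, that is, for the
class of every regular closed geodesic in $T^r$. Both singularity theorems of
\cite{Ro} then follow from \eqref{lim}. If $u^*\gamma u\in\cA$, the left side of
\eqref{lim} is $1$, and so $u\in\cA$; this is \cite[Theorem 3.1]{Ro}. If $\cB$
is a von Neumann algebra with $\gamma\in\cB\subseteq\cA$, then \eqref{pyth} for
$\cB$ gives $\|\E_\cB-\E_{u\cB u^*}\|_{\infty,2}\ge\|u-\E_\cA(u)\|_2$; this is
\cite[Theorem 3.5]{Ro}.
\end{remark}

\section{Apartments in euclidean buildings}

Let $\Delta$ be a euclidean building of dimension $r\ge1$, with its complete
system of apartments and its CAT(0) metric $d$ \cite[VI.3]{Br}. Automorphisms
are understood to be isometries. An apartment $F$ is a convex copy of $\R^r$,
cut into chambers by a locally finite family of walls which fall into finitely
many parallel classes. The nearest point projection $\pi\colon\Delta\to F$ does
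not increase distances \cite[Proposition II.2.4]{BH}. Moreover,
\begin{equation}\label{open}
\text{if $\pi(q)$ lies on no wall of $F$, then $q=\pi(q)$.}
\end{equation}
Indeed $\pi(q)$ then lies in an open chamber, which is open in $\Delta$. If $q$
were different from $\pi(q)$, the segment $[\pi(q),q]$ would contain points of
$F$ nearer to $q$.

The substitute for Lemma~\ref{matrix} is a form of the well known fact that a
regular axis determines its apartment.

\begin{lemma}\label{axis}
Let an automorphism $g$ act by translations on two apartments $F_0$ and $F_1$.
If its translation vector on $F_0$ is nonzero and parallel to no wall, then
$F_1=F_0$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection onto $F_0$, which commutes with $g$. Take $q\in F_1$
and put $p=\pi(q)$. For all $k\ge1$ the numbers $d(q,g^kq)=k\,d(q,gq)$ and
$d(p,g^kp)=k\,d(p,gp)$ differ by at most $2d(p,q)$, so $d(q,gq)=d(p,gp)$. Since
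$\pi$ does not increase lengths, it must map $[q,gq]$ onto $[p,gp]$. The latter
segment has a point on no wall, so by \eqref{open} some $q'\in[q,gq]$ lies in
$F_0$. Then $q\in[g^{-1}q',q']\subset F_0$. Thus $F_1\subseteq F_0$, and
equality holds because both are isometric to $\R^r$.
\end{proof}

\begin{proposition}\label{stab}
Let $\G$ be a group of automorphisms of $\Delta$, and let $\G_0$ be the
stabilizer in $\G$ of an apartment $F_0$. If $\G_0$ acts cocompactly by
translations on $F_0$, then $\VN(\G_0)$ is strongly singular in $\VN(\G)$.
\end{proposition}

\begin{proof}
The translation vectors of $\G_0$ form a lattice, so some $\gamma\in\G_0$ has a
nonzero vector parallel to no wall. If $x^{-1}\gamma^nx\in\G_0$ with $n\ge1$,
then $\gamma^n$ acts by a translation on $xF_0$. Lemma~\ref{axis} gives
$xF_0=F_0$. Hence (R) holds, and Lemma~\ref{crit} applies.
\end{proof}

We now obtain \cite[Theorem 5.8]{RSS}. For the assertion that $\VN(\G)$ is a
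factor we make the customary assumption that $\Delta$ is thick. Some such
assumption is implicit in \cite{RSS}, as the action of $\mathbb Z$ on a line
shows. This part of the proof follows the outline of \cite[Lemma 5.6]{RSS}, with
\eqref{open} in place of the results on sectors.

\begin{theorem}
Let $\G$ be a group of automorphisms of $\Delta$ acting freely, with finitely
many orbits, on the vertex set $\Delta^0$. Let $\G_0$ be an abelian subgroup
which preserves an apartment $F_0$ with vertex set $F_0^0$. Suppose that
$\G_0\backslash F_0^0$ is finite and maps injectively to $\G\backslash\Delta^0$.
Then $\VN(\G_0)$ is a strongly singular masa in $\VN(\G)$. If $\Delta$ is thick,
then $\VN(\G)$ is a $\mathrm{II}_1$ factor.
\end{theorem}

\begin{proof}
If $x\in\G$ preserves $F_0$ and $v\in F_0^0$, then injectivity gives $xv=gv$
with $g\in\G_0$, and freeness gives $x=g$. So $\G_0$ is the stabilizer of $F_0$.
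For $g\in\G_0$, the function $p\mapsto d(p,gp)$ on $F_0$ is $\G_0$-invariant and
hence bounded, so $g$ acts on $F_0$ by a translation. Proposition~\ref{stab} now
proves the first assertion.

For the second, we show that an element $z\in\G$ with finitely many conjugates
is trivial. Since $d(yq,zyq)=d(q,y^{-1}zyq)$ for $y\in\G$, and the
$\G$-translates of some bounded set cover $\Delta$, there is $\delta$ such that
$d(q,zq)\le\delta$ for all $q\in\Delta$. Let $F\cong\R^r$ be any apartment, with
projection $\pi$, and let $p\in F$ lie on no wall. The continuous map
$q\mapsto p+q-\pi(zq)$ sends $F$ into its closed $\delta$-ball about $p$, so it
has a fixed point $q$ by Brouwer's theorem. Then $\pi(zq)=p$, and $p=zq$ by
\eqref{open}. Such points $p$ are dense in $F$, so $F\subseteq zF$ and $zF=F$.
In a thick building each half-apartment is the intersection of two apartments (a
standard consequence of \cite[Theorem 3.6]{Ron}), and each vertex is an
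intersection of half-apartments. Thus $z$ fixes every vertex, and $z=e$.
\end{proof}

\begin{remark}
In \cite[Theorem 6.2]{RSS}, the group $\G$ is type preserving and fixes the
boundary point of a sector in $F_0$, and the stabilizer $\G_0$ of $F_0$ is
cocompact on $F_0$. An element of the affine Weyl group which preserves the
direction of a sector is a translation. So Proposition~\ref{stab} applies here
too: $\VN(\G_0)$ is strongly singular, and it is a masa whenever $\G_0$ is
abelian.
\end{remark}

\end{document}
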